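\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=brown,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\sfl}{\mathrm{sfl}}
\newcommand{\wt}[1]{\overline{#1}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\FGG}{\mathcal{F}_{\rm GG}}
\newcommand{\FSW}{\mathcal{F}_{\rm SW}}
\newcommand{\II}{\mathcal{I}}
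\newcommand{\UU}{\mathbf{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\VSW}{\mathscr{V}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\mm}{\mathsf{m}}

\title[Gelfand--Graev functor and quantum groups]{The Gelfand--Graev functor and quantum groups for all Brylinski--Deligne covers of $\GL(r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an arbitrary Brylinski--Deligne cover of $\GL(r)$ over a $p$-adic field, tame or wild, and an arbitrary Bernstein block. We prove that the commuting algebra of the Gelfand--Graev representation is generated by local coefficient matrices and the center. Hence it is a quotient of a quantum group, up to a finite cocycle twist if the diagonal blocks of the cover do not commute. A local converse theorem for covers follows. We also prove that on every block the Gelfand--Graev functor is a quantum affine Schur--Weyl functor followed by a Morita equivalence. This extends the theorem of Gao, Gurevich and Karasiewicz on the Iwahori block of tame covers with commuting blocks.
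\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper attaches quantum groups in two ways to the Gelfand--Graev representation of a cover of $\GL_r$. When the diagonal blocks of the cover commute, the results are summarized by the diagram
\begin{equation}\label{PIC}
\begin{tikzcd}
\UU(R) \ar[r, two heads, "\Psi"] & E_\fs & \Sch_\fs \ar[l, dashed, "\Omega"'] & \bigotimes_i U_{v_i}(\widehat{\mathfrak{gl}}(m_i)), \ar[l, two heads]
\end{tikzcd}
\end{equation}
in which
\begin{enumerate}
\item[(i)] $E_\fs$ is the commuting algebra of the part of the Gelfand--Graev representation that belongs to a Bernstein block $\fs$;
\item[(ii)] $\UU(R)$ is the quantum group, in the sense of \cite{FRT}, of the scattering matrix $R$ of the cuspidal representations defining $\fs$, and $\Psi$ sends its generators to local coefficient matrices;
\item[(iii)] $\Sch_\fs$ is a tensor product of affine $q$-Schur algebras, each a quotient of a quantum affine algebra \cite{DDF};
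\item[(iv)] $\Omega$ is a Morita equivalence which carries the quantum affine Schur--Weyl functor to the Gelfand--Graev functor.
\end{enumerate}
For the other covers, the diagram has to be twisted by a finite abelian group.

To state the results, let $F$ be a $p$-adic field with ring of integers $O_F$, uniformizer $\varpi$ and residue field of size $q$. Assume that $\mu_n\subset F^\times$, and fix $\iota:\mu_n\hookrightarrow\C^\times$. We allow $p\mid n$. An $n$-fold Brylinski--Deligne cover $\wt{G}_r$ of $\GL_r(F)$ is given by integers $\mathbf p,\mathbf q$: its bilinear form has entries $2\mathbf p$ on the diagonal and $\mathbf q$ elsewhere. Put
$$Q=2\mathbf p-\mathbf q,\qquad n_\alpha=n/\gcd(n,Q).$$
As in \cite{GGK2}, the cover is of type (C1) if $n\mid\mathbf q$. Savin's covers are of this type. The Kazhdan--Patterson covers, which have $Q=-1$, in general are not.

Let $U^-$ be the lower triangular unipotent group. Fix a character $\psi_F$ of $F$ of conductor $\varpi O_F$, and put $\psi(u)=\psi_F(\sum u_{i+1,i})$. The Gelfand--Graev representation is $\mathcal G=\ind_{\mu_n\times U^-}^{\wt G_r}(\iota^{-1}\times\psi^{-1})$, and the Gelfand--Graev functor on $\iota$-genuine representations is
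$$\FGG(\pi)=(\mathcal G\otimes\pi)_{\wt G_r}=\pi_{U^-,\psi}.$$
See \S\ref{S:rmk} for the variant $\Hom(\mathcal G,-)$. For a Bernstein block $\fs$, let $E_\fs$ be the algebra of natural endomorphisms of $\FGG$ on $\fs$. It is the commuting algebra of the component of $\mathcal G$ in the contragredient block.

Building on \cite{GGK1}, Gao, Gurevich and Karasiewicz \cite[Theorem 1.2]{GGK2} identified $\FGG$ with the quantum affine Schur--Weyl functor of \cite{ChPr}, and deduced that $E_\fs$ is a quotient of a quantum group. Their theorem has three hypotheses: the cover is tame, it is of type (C1), and $\fs$ is the Iwahori block. Buciumas \cite{Buc} recently gave new proofs for tame Savin covers, and treated the spherical level and odd-degree covers of $\mathrm{Sp}_{2r}$. Buciumas and Lai \cite{BL} study the pro-$p$ Iwahori level of Savin's cover, and point out that other covers seem harder. Zou \cite{Zou} determined the Gelfand--Graev module for simple types of tame Kazhdan--Patterson and Savin covers, and proposed extending the duality to them. For tame unramified principal series, scattering matrices were identified with $R$-matrices in \cite{BBB,Fre}.

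We remove all three hypotheses. In \cite{GGK2,Buc} the quantum group acts through an isomorphism of Hecke modules, and the surjectivity comes from the theory of affine $q$-Schur algebras. Such an isomorphism need not exist for wild covers, so we construct the action on the group itself. Let $\rho$ be a cuspidal representation, and let $\nu=|\det|$. The intertwining operator $\rho\nu^y\times\pi\to\pi\times\rho\nu^y$ induces on Whittaker spaces a local coefficient matrix, as in \cite{GSS}. We regard it as a matrix $L^\pi(z)$ whose entries are endomorphisms of $\FGG(\pi)$ and depend on a power $z$ of $q^{-y}$. Our main result is the following.

\begin{thm}[Theorems \ref{T:gen} and \ref{T:gen2}]\label{T:M1}
Let $\wt G_r$ be any Brylinski--Deligne cover and $\fs$ any Bernstein block. Then $E_\fs$ is generated by the Laurent coefficients of the entries of the local coefficient matrices, together with one central element of $\wt G_r$ and its inverse.

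For covers of type (C1), only the $\rho$ in the cuspidal support of $\fs$ are needed, and we obtain a surjection
$$\Psi:\UU(R)\twoheadrightarrow E_\fs$$
under which parabolic induction becomes the tensor product of $\UU(R)$-modules. In general, $E_\fs$ is a direct factor of the twist of a quotient of $\UU(R)$ by a $2$-cocycle of a finite abelian group.
\end{thm}

\begin{cor}[Corollary \ref{C:conv} and Theorem \ref{T:gen2}]
Let $\pi$ be an irreducible generic genuine representation of $\wt G_r$. Then $\FGG(\pi)$ is irreducible under the entries of the local coefficient matrices of $\pi$, and these matrices determine $\pi$.
\end{cor}

For $n=1$ this is a local converse theorem in the tradition of \cite{Hen}. The idea that gamma factors generate the endomorphisms of the Gelfand--Graev representation of the linear group is due to Helm and Moss \cite{HM}. Our proof is different, since $E_\fs$ is not commutative. We replace $\rho$ by the regular representation, and show that the coefficients of high degree of the intertwining integral reproduce every element of $E_\fs$. The computation behind this goes back to Olshanski \cite{Ols}; it was adapted to cuspidal representations of Kazhdan--Patterson covers in \cite{KLZ}.

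The second result describes the modules over $E_\fs$. We write $s_\rho>0$ for the number such that $\rho\times\rho\nu^{s_\rho}$ is reducible.

\begin{thm}[Theorems \ref{T:SW} and \ref{T:SW2}]\label{T:M2}
Suppose that $\wt G_r$ is of type (C1), and that $\fs$ is the block of $\rho_1^{\times k_1}\times\dots\times\rho_l^{\times k_l}$, with the $\rho_i$ cuspidal and inertially distinct. Then $m_i=1/s_{\rho_i}$ is an integer, and $\fs$ is the category of modules over a tensor product of affine Hecke algebras of the $\GL_{k_i}$. Let $\FSW$ be the quantum affine Schur--Weyl functor for the $\widehat{\mathfrak{gl}}(m_i)$, with values in $\Sch_\fs$-modules. There is an equivalence $\Omega$ from $\Sch_\fs$-modules to $E_\fs$-modules with
$$\FGG\simeq\Omega\circ\FSW .$$
For an arbitrary cover the same holds, with the Hecke and Schur algebras replaced by direct factors of their crossed products with a finite abelian group.
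\end{thm}

For principal series blocks of covers of type (C1), $\Omega$ comes from an isomorphism of algebras if and only if $p\nmid n_\alpha$ (Proposition \ref{P:ps}). This recovers the theorem of \cite{GGK2}, and shows that $\Omega$ cannot be omitted in general.

In \S\ref{S:cov} we replace $\wt G_r$ by a group $\G_r$ whose Levi subgroups are products. In \S\ref{S:int}--\ref{S:SW} we prove the theorems for $\G_r$, and in \S\ref{S:all} we return to $\wt G_r$. For type (C1) the two groups coincide.

\section{Covers of $\GL_r$ and the Gelfand--Graev functor}\label{S:cov}

\subsection{The groups $\G_r$}
The covers $\wt G_r$ with given $(\mathbf p,\mathbf q)$ are nested, and they split uniquely over unipotent subgroups. We push them out along $\iota$ to extensions by $\mu=\mu_{4n}(\C)$. All representations are smooth and genuine. Put
$$A=F^\times/F^{\times n},\qquad \beta(a,b)=\iota((a,b)_n)^{\mathbf q}.$$
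Elements $g,h$ lying over disjoint diagonal blocks have commutator $\beta(\det g,\det h)$.

Since $(a,a)_n=(-1,a)_n$, we have $\beta(a,a)=(-1)^{\epsilon(a)}$ for a homomorphism $\epsilon:A\to\Z/2$. The bicharacter $\beta(a,b)^{-1}(-1)^{\epsilon(a)\epsilon(b)}$ is alternating. So it equals $\mathbf c(a,b)/\mathbf c(b,a)$ for a bicharacter $\mathbf c$ of $A$; for type (C1) we take $\mathbf c=1$. Let $\wt G'_r$ be $\wt G_r$ with its product multiplied by $\mathbf c(\det,\det)$. Give $g\in\wt G_r'$ the parity $|g|=\epsilon(\det g)$, and put $\kappa=\epsilon(-1)\in\{0,1\}$.

If $\kappa=0$, let $\G_r=\wt G_r'$. If $\kappa=1$, which happens only for $p=2$, let $\G_r$ be generated by $\wt G'_r$ and odd elements $c_1,\dots,c_r$, subject to
$$c_i^2=1,\qquad c_ic_j=-c_jc_i\ \ (i\ne j),\qquad c_ig=(-1)^{|g|}gc_i\ \ (g\in\wt G_r').$$
Thus $\G_r$ is a central extension of $\GL_r(F)\times\mathsf C_r$ by $\mu$, where $\mathsf C_r=(\Z/2)^{\kappa r}$. Elements $g,h$ of disjoint blocks now satisfy $gh=(-1)^{|g||h|}hg$. In $\G_1$ the commutator of lifts of $a,b\in F^\times$ is
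\begin{equation}\label{E:comm}
[a,b]=\iota((a,b)_n)^Q(-1)^{\epsilon(a)\epsilon(b)} .
\end{equation}
In the group algebra of $\G_r$ we identify $\mu$ with the scalars.

Let a permutation $\varsigma$, with permutation matrix $\dot\varsigma$, act by $c_i\mapsto c_{\varsigma(i)}$ and by $g\mapsto(-1)^{|\dot\varsigma||g|}\dot\varsigma g\dot\varsigma^{-1}$ on $\wt G_r'$. A permutation fixing $1,\dots,b$ acts trivially on $\G_b$. So there is a well-defined shift $h\mapsto h^{(a)}$ from $\G_b$ to the block $\{a+1,\dots,a+b\}$.

\begin{lm}\label{L:tower}
\begin{enumerate}
\item[(i)] There is a homomorphism $\varsigma\mapsto w_\varsigma$ from $\mathfrak S_r$ to the even units of the group algebra of $\G_r$ such that $\varsigma$ acts by conjugation by $w_\varsigma$. For a transposition $(i,j)$, $w_\varsigma$ is a scalar times a lift of $\dot\varsigma$ times $(c_i-c_j)^\kappa$.
\item[(ii)] There are even involutions $\Xi_r\in\G_r$ over $-1\in\GL_r(F)$ such that $\Xi_{a+b}=\Xi_a\Xi_b^{(a)}$ and $\Xi_rg\Xi_r^{-1}=(-1)^{|g|}g$.
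\item[(iii)] For every character $\eta$ of $\mathsf C_r$, the automorphism $g\mapsto\eta(g)g$ of $\G_r$ is inner.
\end{enumerate}
\end{lm}
\begin{proof}
(i) Let $s_1$ be a lift of the matrix of $(1,2)$ times $(c_1-c_2)^\kappa$, scaled so that $s_1^2=1$. It is even. Conjugation by $c_1-c_2$ sends $c_i$ to $-c_{(1,2)i}$ and $g\in\wt G_r'$ to $(-1)^{|g|}g$. So conjugation by $s_1$ is the action of $(1,2)$. Put $s_i=s_1^{(i-1)}$. Distant $s_i$ commute, and conjugation by $s_is_{i+1}$ carries $s_i$ to $s_{i+1}$. These are the Coxeter relations.

(ii) Let $\Xi_1$ be a lift of $-1$ times $c_1^\kappa$, scaled to have square $1$, and put $\Xi_r=\prod_{i<r}\Xi_1^{(i)}$. As $\iota((-1,b)_n)^Q=(-1)^{\epsilon(b)}$, the assertion for $r=1$ follows from \eqref{E:comm}. In general the commutator with $\Xi_r$ is a character. It is trivial on $\mathrm{SL}_r$, so it is determined on the $1\times1$ blocks.

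(iii) Conjugation by $c_i\Xi_r$ changes the sign of $c_i$, and fixes $\wt G_r'$ and the other $c_j$.
\end{proof}

We also fix a lift $\zeta_1\in\G_1$ of $\varpi^n$. Then $\zeta=\zeta_r=\prod_{i<r}\zeta_1^{(i)}$ is central in $\G_r$.

\subsection{Parabolic induction}
Every representation of $\G_r$ has a parity, given by $\Xi_rv=(-1)^{|v|}v$. For representations $\sigma$ of $\G_a$ and $\pi$ of $\G_b$, let the Levi subgroup $\mathsf M_{a,b}\subset\G_{a+b}$ act on $\sigma\boxtimes\pi$ by
$$gh^{(a)}(u\otimes v)=(-1)^{|h||u|}gu\otimes hv .$$
This is the usual outer tensor product, transported by the surjective homomorphism $(g,h)\mapsto g\,\Xi_a^{|h|}h^{(a)}$ from $\G_a\times\G_b$ to $\mathsf M_{a,b}$. Let $\sigma\times\pi$ be its normalized induction from the upper parabolic subgroup. This product is associative. We use the two flips
$$\fl(u\otimes v)=v\otimes u,\qquad \sfl(u\otimes v)=(-1)^{|u||v|}v\otimes u .$$
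The second one intertwines the actions of $\mathsf M_{a,b}$ and $\mathsf M_{b,a}$, when these are identified by the permutation exchanging the blocks.

Write $\FF=\FGG$, which is exact, and write $[v]$ for the class of $v$ in a space of $\psi$-coinvariants. Let $N^-$ be the unipotent radical of the lower parabolic subgroup with Levi factor $\mathsf M_{a,b}$. For any representation $\Theta$ of $\mathsf M_{a,b}$, only the open cell contributes to $\FF(\mathrm{Ind}\,\Theta)$; this is Rodier's heredity, a case of \cite[Theorem 5.2]{BZ}. Hence
\begin{equation}\label{E:J}
[f]\longmapsto\int_{N_0}\psi(u)^{-1}[f(u)]\,du
\end{equation}
is an isomorphism from $\FF(\mathrm{Ind}\,\Theta)$ to the $\psi$-coinvariants of $\Theta$. Here $N_0=N^-\cap U_j$, where the $U_j$ are compact open subgroups exhausting $U^-$, each a product of subgroups of the root groups. For given $f$ the integral is independent of large $j$. Indeed, this holds for functions supported in the open cell and for functions $uf'-\psi(u)f'$. We obtain natural and associative isomorphisms
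\begin{equation}\label{E:Rod}
\FF(\sigma\times\pi)\simeq\FF(\sigma)\otimes\FF(\pi).
\end{equation}

\subsection{Bernstein blocks}
We use the Bernstein decomposition, the geometric lemma, second adjointness and the standard progenerators for finite central covers; see \cite{FP}. If $\kappa=1$, we apply these results after inflating $\G_r$ to a cover of $\GL_r\times\GL_1^r$ by the valuation map $(F^\times)^r\to\mathsf C_r$. By Lemma \ref{L:tower}(iii), the extra unramified twists do not change representations of $\G_r$.

A \emph{grading} of a representation is a decomposition $\sigma=\bigoplus_{i\in\Z}\sigma_i$ with $g\sigma_i=\sigma_{i+\val\det g}$. It induces a grading of $\FF(\sigma)$. A product of graded representations is graded by the total degree.

In each inertial class of irreducible cuspidal representations of $\G_d$ we fix a unitary $\rho$. Let $\G_d^0$ be the kernel of $\val\circ\det$. The restriction of $\rho$ to $\G_d^0$ is a sum of $t=t_\rho$ inequivalent irreducible representations; let $\rho_0$ be one of them. Then $\Sigma_\rho=\ind_{\G_d^0}^{\G_d}\rho_0$ is graded, and $\End(\Sigma_\rho)=\C[X^{\pm1}]$ with $X$ of degree $t$. We scale $X$ so that
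$$\Sigma_\rho/(X-q^{-ty})\Sigma_\rho\simeq\rho\nu^y .$$
The blocks of $\G_r$ correspond to multisets of such $\rho$ of total rank $r$. The product of the $\Sigma_\rho$ over the multiset, in any order, is a progenerator of the block, and its endomorphism ring is noetherian. We have
$$\FF(\Sigma_\rho)=V_\rho[X^{\pm1}],\qquad V_\rho:=\bigoplus_{0\le i<t}\FF(\Sigma_\rho)_i\simeq\FF(\rho).$$

\begin{lm}\label{L:proj}
\begin{enumerate}
\item[(i)] One has $0<\dim V_\rho<\infty$.
\item[(ii)] Let $\ft$ be a finite union of blocks, $\Pi$ the sum of their progenerators, and $H=\End(\Pi)$. Then $\VV=\FF(\Pi)$ is a finitely generated projective left $H$-module, and
$$\FF(\pi)=\Hom(\Pi,\pi)\otimes_H\VV,\qquad E_\ft=\End_H(\VV).$$
In particular, $\FF$ is represented on $\ft$ by a finitely generated projective object.
\end{enumerate}
\end{lm}
\begin{proof}
(i) The restriction of $\rho$ to the mirabolic subgroup is filtered by its derivatives \cite[\S3]{BZ}. By cuspidality only the last one can be nonzero, so $\FF(\rho)\neq0$. Fix $0\ne v\in\rho$. A functional $\lambda$ on $\FF(\rho)$ is determined by the function $g\mapsto\lambda([gv])$. Write $g=uak$ by the Iwasawa decomposition. The function vanishes unless $|\alpha(a)|$ lies, for each simple root $\alpha$, in a compact set of positive numbers independent of $\lambda$. One bound comes from the smoothness of $v$, and the other from cuspidality. So these functions span a finite-dimensional space.

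(ii) The functor $\FF$ is exact and commutes with direct sums. This gives the formulas and shows that $\VV$ is flat. By \eqref{E:Rod} and (i), $\VV$ is finitely generated. As $H$ is noetherian, $\VV$ is projective.
\end{proof}

\section{Intertwining operators and local coefficient matrices}\label{S:int}

Let $\sigma$ be a graded representation of $\G_a$ and $\pi$ a representation of $\G_b$. Let $w=w_\varsigma$ for the block permutation with $w^{-1}\mathsf M_{a,b}w=\mathsf M_{b,a}$. Let $N$ be the upper unipotent radical for $\mathsf M_{b,a}$. For $f\in\sigma\times\pi$ put
\begin{equation}\label{E:int}
(\II_{\sigma,\pi}f)(g)=\sfl\int_Nf(wug)\,du .
\end{equation}
The valuation of the determinant of the first Levi component of $wu$ tends to $+\infty$ as $u\to\infty$. So each $\sigma$-graded component of \eqref{E:int} is an integral over a compact set. Thus $\II_{\sigma,\pi}$ maps $\sigma\times\pi$ to the representation induced from the smooth vectors of
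$$\bigcup_{i_0}\prod_{i\ge i_0}\pi\otimes\sigma_i .$$
It is natural in $\pi$, and it is natural in $\sigma$ for homogeneous maps.

Suppose that $\sigma$ and $\pi$ are products of $\Sigma_\rho$'s. Then \eqref{E:int} is the Laurent expansion of the standard intertwining operator, which is rational in the variables $X$. By Lemma \ref{L:tower}(i), the product formula for standard intertwining operators \cite[\S2.4]{Li} reads
\begin{equation}\label{E:hex}
\II_{\sigma\times\sigma',\pi}=(\II_{\sigma,\pi}\times1)(1\times\II_{\sigma',\pi}),\qquad
\II_{\sigma,\pi\times\pi'}=(1\times\II_{\sigma,\pi'})(\II_{\sigma,\pi}\times1).
\end{equation}
For the same reason, the operators exchanging adjacent factors satisfy the braid relations.

We now make \eqref{E:int} explicit when $a=b=r$. Write $\nn^+(y)$ and $\nn^-(y)$ for the upper and lower block unipotent matrices with entry $y\in\mathrm{Mat}_r(F)$. We denote an element of $\G_r$ and its image in $\GL_r(F)$ by the same letter.

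\begin{lm}\label{L:key}
Let $\sigma,\pi$ be representations of $\G_r$, with $\sigma$ graded. Let $u\in\sigma$, let $v\in\pi$ have pure parity, and let $\varphi\in C_c^\infty(\mathrm{Mat}_r(F))$. Let $f\in\sigma\times\pi$ be supported in the open cell, with $f(\nn^-(y))=\varphi(y)\,u\otimes v$. Then
$$(\II_{\sigma,\pi}f)(\nn^-(y))=\gamma\int_{\G_r/\mu}\varphi\big(y-(-1)^{|v|}g\big)\;g^{-1}v\otimes gu\;dg,$$
where $\gamma\ne0$ depends only on the group and the measures.
\end{lm}
\begin{proof}
For $g\in\GL_r(F)$ define $\mm(g)$ by
$$w\,\nn^+(g^{-1})=\nn^+(g)\,\mm(g)\,\nn^-(g).$$
It is a scalar times a lift of $\mathrm{diag}(-g,g^{-1})$ times $\prod_i(c_i-c_{r+i})^\kappa$. The modulus character cancels the Jacobian of $g\mapsto g^{-1}$, so
\begin{equation}\label{E:m}
(\II_{\sigma,\pi}f)(\nn^-(y))=\sfl\int_{\GL_r(F)}\varphi(y+g)\,\mm(g)(u\otimes v)\,dg
\end{equation}
for a suitable Haar measure.

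For $g\in\G_r$ write $g_1=g$ and $g_2=g^{(r)}$. We have $w\nn^+(g^{-1})=wg_1^{-1}\nn^+(1)g_1=g_2^{-1}w\nn^+(1)g_1$. Hence $\mm(g)=g_2^{-1}\mm(1)g_1$.

In particular, $\mm(1)$ is invariant under $\mm\mapsto c_2^{-1}\mm c_1$ for lifts $c$ of elements of $\mathsf C_r$. Up to scalars, these maps permute the $2^{\kappa r}$ monomials of $\mm(1)$ simply transitively, and one of the monomials is $(\Xi_r)_1$. Therefore $\mm(1)$ is a nonzero multiple of $\sum_{c\in\mathsf C_r}c_2^{-1}(\Xi_r)_1c_1$. So \eqref{E:m} is a nonzero multiple of the integral over $\G_r/\mu$ of $\varphi(y+g)$ times
$$\sfl\big(g_2^{-1}(\Xi_rg)_1(u\otimes v)\big)=g^{-1}v\otimes\Xi_r^{1+|v|}gu .$$
If $v$ is odd, this is the assertion. If $v$ is even, then $g^{-1}v=(\Xi_rg)^{-1}v$, and we replace $g$ by $\Xi_rg$.
\end{proof}

Take for $\varphi$ the characteristic function of a small lattice, divided by its volume. Then $[f]$ corresponds to $[u]\otimes[v]$. By \eqref{E:J} and Lemma \ref{L:key}, $\FF(\II_{\sigma,\pi})([u]\otimes[v])$ is the class of
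\begin{equation}\label{E:Y}
Y=\gamma\int_{\nn^-(g)\in N_0}\psi_F\big(-(-1)^{|v|}g_{1,r}\big)\;g^{-1}v\otimes gu\;dg
\end{equation}
for any sufficiently large $N_0$. The vector $Y$ is smooth, since it is a finite linear combination of values of $\II_{\sigma,\pi}f$.

Now fix a finite set $\mathscr C$ of our cuspidal representations, possibly of different ranks. Put $\Sigma=\bigoplus_{\rho\in\mathscr C}\Sigma_\rho$ and $V=\bigoplus_{\rho\in\mathscr C}V_\rho$. We write $z$ for the action of $X$ on the auxiliary space $\FF(\Sigma)=V[z^{\pm1}]$.

\begin{dfn}
The \emph{local coefficient matrix} $L^\pi(z)$ is the Laurent series with coefficients in $\End(V)\otimes\End(\FF(\pi))$ defined by
$$\FF(\II_{\Sigma,\pi})=\fl\circ L^\pi(z).$$
The \emph{scattering matrix} is the rational function $R(z,X)=L^\Sigma(z)$, with values in $\End(V\otimes V)$.
\end{dfn}

For $\pi$ of finite length, the $V_\rho$-block of $L^\pi(z)$ at $z=q^{-ty}$ is the map on Whittaker spaces induced by $\rho\nu^y\times\pi\to\pi\times\rho\nu^y$. By naturality, on a finite union $\ft$ of blocks the series $L^\pi(z)$ comes from an element of $\End(V)\otimes E_\ft((z))$. The braid relation and \eqref{E:hex} give
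\begin{equation}\label{E:YB}
\begin{gathered}
R_{12}(z_1,z_2)R_{13}(z_1,z_3)R_{23}(z_2,z_3)=R_{23}(z_2,z_3)R_{13}(z_1,z_3)R_{12}(z_1,z_2),\\
L^{\pi\times\pi'}(z)=L^{\pi'}(z)L^\pi(z).
\end{gathered}
\end{equation}
The second identity passes from progenerators to all $\pi,\pi'$ by naturality.

\section{The commuting algebra as a quotient of a quantum group}\label{S:gen}

\begin{dfn}[cf.\ \cite{FRT}]
Let $\UU(R)$ be the algebra generated by an invertible central element $\mathbf z$ and the coefficients of a series $L(z)\in\End(V)\otimes\UU(R)[[z]]$, subject to
$$R_{12}(z_1,z_2)L_1(z_1)L_2(z_2)=L_2(z_2)L_1(z_1)R_{12}(z_1,z_2),$$
where the denominator of $R$ is cleared. It is a bialgebra in which $\mathbf z$ is group-like and $\Delta L(z)=L^{[2]}(z)L^{[1]}(z)$, the superscripts indicating the tensor factors.
\end{dfn}

Choose an integer $\ell\geq0$ such that $z^\ell R(z,X)$ is regular at $z=0$.

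\begin{thm}\label{T:gen}
Let $\ft$ be a finite union of blocks of $\G_r$ with cuspidal supports in $\mathscr C$. Then
$$L(z)\mapsto z^{\ell r}L^\pi(z),\qquad\mathbf z\mapsto\pi(\zeta)$$
defines a surjective homomorphism $\Psi:\UU(R)\to E_\ft$, and \eqref{E:Rod} is an isomorphism of $\UU(R)$-modules.

More precisely, let $E^+\subset E_\ft$ be the subalgebra generated by the coefficients of the entries of $L^\pi(z)$. For each $e\in E_\ft$ one has $\zeta^{-j}e\in E^+$ for all large $j$.
\end{thm}
\begin{proof}
By \eqref{E:YB}, the formulas define an action on each $\FF(\Sigma_\rho)$, and on products they define the tensor product action. So $\Psi$ is a homomorphism compatible with \eqref{E:Rod}. It remains to prove the last assertion. Let $\Pi$ be as in Lemma \ref{L:proj}.

\emph{Step 1: reduction to the regular representation.}
Let $\sigma$ be graded and $u\in\sigma$. Let $\lambda$ be a functional on $\FF(\sigma)$ that vanishes in all but finitely many degrees. We call the natural endomorphism
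$$[v]\longmapsto(1\otimes\lambda)\,\FF(\II_{\sigma,\pi})([u]\otimes[v])$$
of $\FF(\pi)$ an \emph{entry} of $\sigma$. The entries of $\Sigma_\rho$, for $\rho\in\mathscr C$, lie in $E^+$.

For a product of $k$ of these, \eqref{E:hex} shows that $\FF(\II_{\sigma,\pi})$ is a product of $k$ local coefficient matrices in independent variables. Each factor is a Laurent series, so only finitely many terms contribute to a given total degree. Hence the entries of $\Pi$ lie in $E^+$. By naturality, so do the entries of any graded direct summand of a finite sum of shifts of $\Pi$.

Let $\mathcal H$ be the Hecke algebra of compactly supported functions that acts on genuine representations, and let $\mathcal H_\ft$ be its component in $\ft$. For a small compact open subgroup $K$, with idempotent $e_K$, put $\sigma=\mathcal H_\ft*e_K$. This representation is finitely generated and projective. It is graded by the supports of functions, because $\ft$ is stable under unramified twists. So the identity of $\sigma$ factors through a finite sum of copies of $\Pi$. Taking the terms of degree zero, we see that $\sigma$ is a graded summand of the above kind. Thus all entries of $\sigma$ lie in $E^+$.

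\emph{Step 2: the form of $e$.}
By Lemma \ref{L:proj}, for small $K$ the functor $\FF$ is a direct summand of a finite sum of copies of $\pi\mapsto\pi^K=\Hom(\sigma,\pi)$. So $e$ is a finite sum of composites
$$\FF(\pi)\xrightarrow{\ \theta\ }\pi^K\longrightarrow\FF(\pi)$$
of natural maps. By Yoneda's lemma the second map is $v\mapsto[\pi(u)v]$ for some $u\in\sigma$. We may therefore assume that
$$e[v]=[\pi(u)\theta[v]].$$
The same description of the identity of $\FF$ shows that $\pi^{K'}\to\FF(\pi)$ is onto for all $\pi$ in $\ft$, once $K'$ is small enough. Again by Yoneda's lemma, for each such $K'$ there is $h\in\mathcal H_\ft$ with
\begin{equation}\label{E:h}
\theta[v]=\pi(h)v\qquad\text{for all $\pi$ in $\ft$ and all }v\in\pi^{K'}.
\end{equation}
Define functionals on $\FF(\sigma)$ by
$$\lambda_j[a]=\big(\theta[\zeta^{-j}a]\big)(1),$$
the value at $1$ of a function in $\sigma$. By \eqref{E:h}, each $\lambda_j$ vanishes in all but finitely many degrees.

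\emph{Step 3: the entries of high degree.}
We claim that the entry attached to $(u,\lambda_j)$ equals $\gamma\zeta^{-j}e$ for large $j$. Both are endomorphisms of the finitely generated $\End(\Pi)$-module $\FF(\Pi)$. So it is enough to compare them on one vector $[v]$ at a time, where $v\in\Pi$ has pure parity.

Let $Y$ be the vector \eqref{E:Y} for $u$ and $v$. Choose $K'$ so small that it fixes $v$ and that all graded components of $Y$ lie in $\Pi\otimes\sigma^{K'}$. Take $h$ as in \eqref{E:h}. On $\sigma^{K'}$ the functional $a\mapsto\lambda_j[a]$ agrees with
$$\lambda_j'(a)=(h*\zeta^{-j}a)(1).$$
So we may apply $\lambda'_j$ to $Y$ in place of $\lambda_j$. Since evaluation at $1$ is a trace on $\mathcal H$, we have $\lambda_j'(gu)=(u*h)(\zeta^jg^{-1})$. Therefore
$$(1\otimes\lambda_j')Y=\gamma\int_{\nn^-(g)\in N_0}\psi_F(\pm g_{1,r})\,(u*h)(\zeta^jg^{-1})\;g^{-1}v\;dg .$$
The integrand vanishes unless $g$ lies in $\zeta^j$ times a fixed compact set. For large $j$, all such matrices $g$ are close to $0$. The condition $\nn^-(g)\in N_0$ then holds and $\psi_F(\pm g_{1,r})=1$. We get
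$$(1\otimes\lambda_j')Y=\gamma\,\zeta^{-j}\,\Pi(u*h)v=\gamma\,\zeta^{-j}\,\Pi(u)\theta[v].$$
Its class is $\gamma\zeta^{-j}e[v]$, as claimed. By Step 1, $\zeta^{-j}e\in E^+$.
\end{proof}

\begin{cor}\label{C:conv}
Let $\pi,\pi'$ be irreducible generic representations of $\G_r$ with cuspidal supports in $\mathscr C$, up to unramified twist.
\begin{enumerate}
\item[(i)] No proper nonzero subspace of $\FF(\pi)$ is stable under all entries of $L^\pi(z)$.
\item[(ii)] One has $\pi\simeq\pi'$ if and only if some linear isomorphism $\FF(\pi)\to\FF(\pi')$ carries $L^\pi(z)$ to $L^{\pi'}(z)$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $\ft$ contain $\pi$ and $\pi'$. As $\FF$ is represented by a finitely generated projective object, it induces a bijection from the irreducible objects of $\ft$ that it does not kill to the simple $E_\ft$-modules. On the finite-dimensional space $\FF(\pi)\oplus\FF(\pi')$, the image of $E^+$ contains the invertible operator $\zeta^{-j}$ for large $j$, hence also its inverse. By Theorem \ref{T:gen} it is the whole image of $E_\ft$. Both assertions follow.
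\end{proof}

\section{Quantum affine Schur--Weyl duality and $\FGG$}\label{S:SW}

\subsection{Hecke algebras}
We need the following result of Flikkema and Solleveld \cite[Theorem 1.2]{FS}. For an inertial class of cuspidal representations of a maximal Levi subgroup of a finite central cover, the composite of the two opposite intertwining operators is a nonzero constant times
\begin{equation}\label{E:FS}
\frac{(1-a\xi)(1-a\xi^{-1})}{(1-\xi)(1-\xi^{-1})}\cdot\frac{(1+a'\xi)(1+a'\xi^{-1})}{(1+\xi)(1+\xi^{-1})}
\end{equation}
with real $a,a'\ge1$. Here $\xi$ is the value, at a fixed element of the Levi subgroup, of the unramified character by which a suitable unitary base point is twisted.

\begin{lm}\label{L:rank1}
If $\rho\ne\rho'$, then $\II:\Sigma_\rho\times\Sigma_{\rho'}\to\Sigma_{\rho'}\times\Sigma_\rho$ is an isomorphism. If $\rho=\rho'$, put $x=X_2/X_1$. There are a unique real $q_\rho>1$ and a unique constant multiple $\tau$ of $\II$ such that
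$$T:=\tau-(q_\rho-1)\frac{x}{1-x}\in\End(\Sigma_\rho\times\Sigma_\rho),\qquad\tau^2=\frac{(q_\rho-x)(q_\rho-x^{-1})}{(1-x)(1-x^{-1})}.$$
\end{lm}
\begin{proof}
By the geometric lemma, the relevant Jacquet module of $\Sigma_\rho\times\Sigma_{\rho'}$ has a submodule which $f\mapsto\II f(1)$ identifies with $\Sigma_{\rho'}\boxtimes\Sigma_\rho$. The quotient is $0$ if the ranks differ. Otherwise it is $\Sigma_\rho\boxtimes\Sigma_{\rho'}$, via $f\mapsto f(1)$. As the quotient is projective, Frobenius reciprocity gives a morphism $T_0:\Sigma_\rho\times\Sigma_{\rho'}\to\Sigma_{\rho'}\times\Sigma_\rho$ of degree $0$ such that $(\II-T_0)f(1)$ factors through the quotient.

If $\rho\ne\rho'$, this forces $\II=T_0$. Then \eqref{E:FS} has no poles, so it is constant and $\II$ is invertible.

If $\rho=\rho'$, we get $\II=T_0+b(x)$ for a Laurent series $b$. From $\II X_1=X_2\II$ we see that $(1-x)b$ is a Laurent polynomial. After changing $T_0$ we have $b=b_0x/(1-x)$ with $b_0\in\C$.

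To see that $b_0\ne0$, apply Lemma \ref{L:key} with $u=v\in\rho_0$ and $\varphi(0)=1$. Take the component of $\II f(1)$ on which $g\in\zeta^j\G_d^0$, translate it by $\zeta^j\otimes\zeta^{-j}$, and pair it with $v^*\otimes v^*$, where $v^*$ is a smooth functional with $v^*(v)\neq0$. The coefficients of $\rho_0$ are compactly supported, so for large $j$ the result is
$$\gamma\int_{\G_d^0/\mu}v^*(g^{-1}v)\,v^*(gv)\,dg .$$
This is nonzero by Schur orthogonality. So $\II f(1)$ has infinitely many nonzero components, and $b_0\ne0$.

The operator $(1-x)\II$ acts as $b_0$ modulo $1-x$. Its square $(1-x)(1-x^{-1})\II^2$ is thus a Laurent polynomial with value $b_0^2$ at $x=1$. It is invariant under $x\mapsto x^{-1}$. By \eqref{E:FS}, $\II^2$ is finite and nonzero at $x=0,\infty$, and each of its zeros is a twist of a pole by a positive real character. So this Laurent polynomial is a multiple of $(q_\rho-x)(q_\rho-x^{-1})$ with $q_\rho>1$. Now take $\tau=(q_\rho-1)b_0^{-1}\II$.
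\end{proof}

Let $H_k(q_\rho)$ be the affine Hecke algebra of $\GL_k$, with generators $T_i,X_j^{\pm1}$ normalized by $(T_i-q_\rho)(T_i+1)=0$ and $T_iX_iT_i=q_\rho X_{i+1}$. The proof of the next statement follows Heiermann's method \cite{Hei}.

\begin{prop}\label{P:Hecke}
Let $\ft$ be the block with progenerator $\Pi=\Sigma_{\rho_1}^{\times k_1}\times\dots\times\Sigma_{\rho_l}^{\times k_l}$, the $\rho_i$ being distinct. The operators $X$ and $T$ give an isomorphism
$$H_\ft:=\bigotimes_iH_{k_i}(q_{\rho_i})\simeq\End(\Pi).$$
\end{prop}
\begin{proof}
Let $\mathcal P$ be the ring of Laurent polynomials in the $X_j$, let $\mathcal K$ be its fraction field, and let $W=\prod\mathfrak S_{k_i}$. The operators $\tau_i$ exchanging adjacent equal factors permute the $X_j$, satisfy the braid relations, and have the squares given in Lemma \ref{L:rank1}. These are the defining relations of the intertwining elements in the localization of $H_\ft$. So the $T_i$ and $X_j$ define a homomorphism $H_\ft\to\End(\Pi)$.

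The $\tau_w$, $w\in W$, are linearly independent over $\mathcal K$. By the geometric lemma $\End(\Pi)$ has rank $|W|$ over $\mathcal P$. Hence the homomorphism is injective, and every endomorphism has the form $\sum a_w\tau_w$ with $a_w\in\mathcal K$.

The value $\tau_wf(1)$ is an integral of $f$ over a single Bruhat cell. Choose $w$ with $a_w\ne0$ whose cell has maximal dimension. Let $f$ vanish on the boundary of this cell and on the closures of the other cells that occur. Then the endomorphism sends $f$ to a function with value $a_w\tau_wf(1)$ at $1$, and $\tau_wf(1)$ can be any vector of the inducing representation. The latter is free over $\mathcal P$, so $a_w\in\mathcal P$. Since $T_w-\tau_w$ involves only smaller cells, we subtract $a_wT_w$ and conclude by induction.
\end{proof}

Thus $\pi\mapsto\Hom(\Pi,\pi)$ identifies $\ft$ with the category of right $H_\ft$-modules. It takes parabolic induction to induction of modules. By second adjointness, it takes Jacquet modules for lower parabolic subgroups to restriction of modules.

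We use the following facts from the Zelevinsky classification for $H_k(q_\rho)$ \cite{Zel,Rog}. The segment modules, that is, the characters with $T_i\mapsto q_\rho$, generate the Grothendieck ring of finite-dimensional modules. The product of two of them is simple if the segments are not linked. If they are linked, then in one of the two orders the product has a unique simple quotient, namely the product of the modules for the union and the intersection.

\subsection{Generic segments}
Fix $\rho$, of rank $d$, and define $s=s_\rho$ by $q^{t_\rho s}=q_\rho$. Let $Z_k$ be the representation corresponding to the character $T_i\mapsto q_\rho$, $X_j\mapsto q_\rho^{\,j-(k+1)/2}$. It is a quotient of $\rho\nu^{(k-1)s/2}\times\dots\times\rho\nu^{-(k-1)s/2}$, and it is the unique irreducible subrepresentation of the reversed product. Hence it is Hermitian. The normalized Jacquet module of $Z_{j+1}$ for the upper parabolic subgroup of type $(d,jd)$ is
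\begin{equation}\label{E:Jac}
\rho\nu^{-js/2}\boxtimes Z_j\nu^{s/2}.
\end{equation}

The next proof adapts arguments of Tadi\'c \cite{Tad} and Bernstein \cite{Ber}. For derivatives and wavefront sets in the case of Kazhdan--Patterson and Savin covers, see \cite{GWZ}.

\begin{prop}\label{P:m}
The number $m_\rho=1/s_\rho$ is an integer, and $\FF(Z_j)\ne0$ if and only if $j\le m_\rho$.
\end{prop}
\begin{proof}
\emph{Step 1: every $Z_k$ is unitary.} Assume that $Z_k$ is unitary, and put $I(y)=Z_k\nu^y\times Z_k\nu^{-y}$ for real $y$. The intertwining operator $I(y)\to I(-y)$ gives a family of invariant sesquilinear forms, rational in $q^y$. Near any given $y$ we may rescale it to be regular and nonzero.

For $|y|<s/2$ the representation $I(y)$ is irreducible, so the form is nondegenerate and proportional to a Hermitian form. That form is definite at $y=0$. By continuity on the fixed vectors of each compact open subgroup, it is definite on the whole interval. In the limit, both $I(s/2)$ and $I(-s/2)$ have a nonzero unitary quotient. So the irreducible representation $Z_{k+1}\times Z_{k-1}$ is unitary, where $Z_0$ is the empty product. Its invariant form is induced from Hermitian forms on the two factors, and these must then be definite. Hence $Z_{k+1}$ is unitary.

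\emph{Step 2: derivatives.} Let $\pi=Z_{j+1}$ and $r=(j+1)d$. Let $N_i\simeq F^{i-1}$ be the group of upper unipotent matrices whose off-diagonal entries lie in column $i$, with the character $\psi$ given by $\psi_F$ on the last entry. Let $\pi_i$ be the space of $\psi$-coinvariants of $\pi$ under $N_{i+1}\cdots N_r$. It is a representation of $\G_{i-1}N_i$.

Suppose that $\pi_i\nu^y$ is unitary. Consider the integrals
$$\int\psi(u)^{-1}\langle uv,v'\rangle\,du$$
over large lattices in $N_i$. They stabilize, because the $\GL_{i-1}(F)$-orbit of $\psi$ is open. The limit is a Hermitian form on $\pi_{i-1}\nu^y$ which the group multiplies by $\nu$. It is positive definite, because for $v=v'$ the integral is a positive multiple of $\|\int\psi(u)^{-1}uv\,du\|^2$. So $\pi_{i-1}\nu^{y-1/2}$ is unitary.

It follows that $\pi'=\pi_{d+1}\nu^{-(r-d-1)/2}$ is a unitary representation of $\G_dN$, where $N=N_{d+1}$. All Whittaker data of $\GL_r$ are conjugate, so \eqref{E:Jac} gives
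$$\pi'_N\simeq\rho\nu^{(1-js)/2}\otimes\FF(Z_j).$$
Assume that $\FF(Z_j)\ne0$. Then $\zeta=\zeta_d$ acts on $\pi'_N\ne0$ by a scalar $\chi$ with $|\chi|=q^{nd(js-1)/2}$.

\emph{Step 3: the bound $js\le1$.} Take $v\in\pi'$ with nonzero image in $\pi_N'$, and let $\mathsf e$ be the average over a fixed lattice in $N$. The vector $\zeta v-\chi v$ is killed by averaging over a large lattice, and conjugation by $\zeta^{-1}$ expands $N$. Hence $\mathsf e\,\zeta^i(\zeta v-\chi v)=0$ for large $i$. So the sequence $\chi^{-i}\mathsf e\,\zeta^iv$ is eventually constant. Its terms are nonzero, since they have the same image in $\pi'_N$ as $v$. Their norms are at most $|\chi|^{-i}\|v\|$. Therefore $|\chi|\le1$, that is, $js\le1$.

\emph{Step 4: equality.} By Step 3 there is a least $m\geq1$ with $\FF(Z_{m+1})=0$. Take $j=m$. All derivatives of $\pi_d$ vanish: the last one is $\FF(\pi)$, and the others are quotients of Jacquet modules of $\pi$ whose first block has size less than $d$. So $\pi_d=0$, and $N$ acts trivially on $\pi'$. Then $\pi'_N=\pi'$ is unitary, and $ms=1$. Finally, Step 3 gives $\FF(Z_j)=0$ for all $j>m$.
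\end{proof}

\subsection{Comparison of $\FGG$ and $\FSW$}
Let $\Lambda(m,k)$ be the set of compositions of $k$ into $m$ nonnegative parts. For such $\lambda$, let $H_\lambda\subset H_k=H_k(q_\rho)$ be the Hecke algebra of the Young subgroup, and let $\varepsilon$ be its character $T_i\mapsto-1$. Put
$$\VSW_k^{[m]}=\bigoplus_{\lambda\in\Lambda(m,k)}H_k\otimes_{H_\lambda}\varepsilon .$$
Up to a change of sides, this is the affine tensor space twisted by the Iwahori--Matsumoto involution, as in \cite[\S4]{GGK2}. Its endomorphism algebra is the affine $q$-Schur algebra. For $m\geq2$ it is a quotient of $U_v(\widehat{\mathfrak{gl}}(m))$, with $v^2=q_\rho$ \cite[\S3.8]{DDF}. For $m=1$ it is the ring of symmetric Laurent polynomials. For $\ft$ as in Proposition \ref{P:Hecke}, define
$$\VSW=\bigotimes_i\VSW_{k_i}^{[m_{\rho_i}]},\qquad\Sch_\ft=\End_{H_\ft}(\VSW),\qquad\FSW(\pi)=\Hom(\Pi,\pi)\otimes_{H_\ft}\VSW .$$

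\begin{thm}\label{T:SW}
Each of the $H_\ft$-modules $\VV$ and $\VSW$ is a direct summand of a finite sum of copies of the other. Hence
$$\Omega=\Hom_{H_\ft}(\VSW,\VV)\otimes_{\Sch_\ft}-$$
is an equivalence from $\Sch_\ft$-modules to $E_\ft$-modules, and $\FGG\simeq\Omega\circ\FSW$ on $\ft$.
\end{thm}
\begin{proof}
We first show that $\VV$ and $\VSW$ kill the same simple right modules. By \eqref{E:Rod} we may assume that only one $\rho$ occurs. Write $m=m_\rho$.

Label the simple modules $S_\lambda$ of the finite Hecke algebra by partitions, so that $\varepsilon$ has one row. Restriction to the finite Hecke algebra defines a ring homomorphism $\mathrm{ch}$ from the Grothendieck ring of the $H_k$, $k\geq0$, to symmetric functions. It sends $Z_j\nu^y$ to the elementary function $e_j$. By Young's rule, $M\otimes\VSW\ne0$ if and only if $\mathrm{ch}(M)$ contains a Schur function $s_\lambda$ with at most $m$ rows.

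Let $\phi$ be the ring homomorphism on symmetric functions with $\phi(e_j)=\dim\FF(Z_j)$. By \eqref{E:Rod}, $M\mapsto\dim(M\otimes\VV)$ is a ring homomorphism as well. It agrees with $\phi\circ\mathrm{ch}$ on segment modules, hence everywhere. Each $S_\lambda$ extends to $H_k$ through the evaluation map $X_1\mapsto1$, so $\phi(s_\lambda)\ge0$.

By Proposition \ref{P:m} and the dual Jacobi--Trudi identity, $\phi(s_\lambda)=0$ if $\lambda$ has more than $m$ rows, and $\phi(s_{(b^m)})=\phi(e_m)^b>0$ for every rectangle $(b^m)$. If $\lambda$ has at most $m$ rows, then $s_\lambda e_1^{bm-|\lambda|}$ contains $s_{(b^m)}$ for large $b$. So $\phi(s_\lambda)>0$. This proves our first claim.

Let $\mathfrak a$ be the trace ideal of $\VSW$. Every simple right $H_\ft/\mathfrak a$-module kills $\VSW$, and hence kills $\VV/\mathfrak a\VV$. The latter is finitely generated and projective over $H_\ft/\mathfrak a$, and we have just seen that its dual has no simple quotient. So $\VV=\mathfrak a\VV$. This means that $\VV$ is a quotient, and hence a summand, of a finite sum of copies of $\VSW$. The converse is symmetric. The remaining assertions are Morita theory.
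\end{proof}

\subsection{Principal series}
We now show that Theorem \ref{T:SW} contains \cite[Theorem 1.2]{GGK2}, and that $\Omega$ is needed. The value of $q_\rho$ below is known from the work of Kazhdan and Patterson \cite[\S I.2]{KP}, and the tame formula for $\tau$ is the $R$-matrix of \cite{BBB}. We derive both in our normalization.

\begin{prop}\label{P:ps}
Let $\rho$ be a representation of $\G_1$, and let $\ft$ be the block of $\rho^{\times k}$. Then
$$q_\rho=q,\qquad m_\rho=n_\alpha,\qquad\dim V_\rho=n_\alpha\,(2^\kappa/|n_\alpha|_F)^{1/2}.$$
If $p\nmid n_\alpha$, then $\VV\simeq\VSW_k^{[n_\alpha]}$. If $p\mid n_\alpha$, then $E_\ft\not\simeq\Sch_\ft$; if moreover $k>n_\alpha$, then $\VV$ is not isomorphic to $\VSW_k^{[m']}$ for any $m'$.
\end{prop}
\begin{proof}
Write $m=n_\alpha$. By \eqref{E:comm}, the center of $\G_1$ is the preimage of $F^{\times m}$. This gives $t_\rho=m$ and the formula for $\dim V_\rho$.

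On $\rho\nu^y\boxtimes\rho$, formula \eqref{E:m} gives $\FF(\II)=\sfl\circ B$ with $B=\int\psi_F(a)\mm(a)\,d^\times a$. We continue this to imaginary $y$. Then $\mm(a)=\nn^+(-a)\nn^-(a^{-1})\nn^+(-a)w$ is unitary, and $\mm(a)^{-1}=w\,\mm(-a)\,w$. Hence the scalar $\II^2$ equals $B^*B$. For $b\in F^{\times m}$ we have $\mm(ab)=|b|^y\mm(a)$. The $\mm(a)$ for distinct classes modulo $F^{\times m}$ are orthogonal for the trace form. By Parseval's identity, $\II^2$ is therefore proportional to
$$\sum_{\eta^m=1}\Big|\int_{F^\times}\psi_F(a)\eta(a)|a|^y\,\frac{da}{|a|}\Big|^2,\qquad \mathrm{vol}(O_F)=1 .$$
A ramified $\eta$ of conductor $c(\eta)$ contributes $q^{-c(\eta)}$. An unramified one contributes $q^{-1}+(1-q^{-1})^2|1-\eta(\varpi)q^{-y}|^{-2}$. Summing over the characters $\eta_0$ of $O_F^\times$ with $\eta_0^m=1$, we find
\begin{align*}
\sum_{\eta_0}q^{-\max(1,c(\eta_0))}&=(1-q^{-1})\sum_{c\ge1}q^{-c}\,\#\{a\in O_F/\varpi^c:a^m=1\}\\
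&=(1-q^{-1})\int_{O_F}\val(a^m-1)\,da=m/q,
\end{align*}
because $a^m-1$ splits into linear factors over $O_F$. So the whole sum is
$$m^2\big(q^{-1}+(1-q^{-1})^2|1-x|^{-2}\big)=m^2\,|x-q^{-1}|^2\,|1-x|^{-2}.$$
Thus $q_\rho=q$ and $m_\rho=m$.

Suppose that $p\nmid m$. Then $\kappa=0$, and $\Sigma_\rho$ has a basis $v_i$, $i\in\Z$, shifted by a lift of $\varpi$. The group $\G_1^0$ acts on $v_i$ by $\chi\eta^i$, where $\eta$ is tamely ramified of order $m$. By \eqref{E:Y}, $\FF(\II)(v_i\otimes v_j)$ is proportional to
$$g_{ij}\,v_j\otimes v_i+(q-1)\sum_{l\ge1,\ l\equiv j-i\ (m)}v_{j-l}\otimes v_{i+l},$$
where $g_{ij}\neq0$ is a Gauss sum and $g_{ii}=-1$. For $0\le i,j<m$ this gives
$$T(v_i\otimes v_j)=g_{ij}\,v_j\otimes v_i+(q-1)\,\delta_{i<j}\,v_i\otimes v_j .$$
So under the finite Hecke algebra, $V_\rho^{\otimes k}$ is a direct sum of modules generated by the weakly decreasing tensors, each induced from a character $\varepsilon$. As $\VV=V_\rho^{\otimes k}[X_1^{\pm1},\dots,X_k^{\pm1}]$, we get $\VV\simeq\VSW_k^{[m]}$.

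Suppose that $p\mid m$, so that $m_0:=\dim V_\rho>m$. The largest simple modules of $E_\ft$ and $\Sch_\ft$ have dimensions $m_0^k$ and $m^k$, so these algebras are not isomorphic. An isomorphism $\VV\simeq\VSW_k^{[m']}$ forces $m'=m_0$, by comparing ranks over $\mathcal P$. But for $k>m$, the module of $Z_{m+1}\times\rho^{\times(k-m-1)}$ is killed by $\VV$ and not by $\VSW_k^{[m_0]}$.
\end{proof}

\section{Covers which are not of type (C1)}\label{S:all}

Put $\wt G^\sharp=\wt G_r\times\mathsf C_r$. We regard the blocks of $\wt G_r$ as the blocks of $\wt G^\sharp$ on which $\mathsf C_r$ acts trivially. By construction, $\G_r$ is $\wt G^\sharp$ with its product multiplied by a bicharacter of the finite abelian quotient $\mathsf B=A\times\mathsf C_r$. We again denote it by $\mathbf c$.

Let $D$ be an irreducible projective representation of $\mathsf B$ with multiplier $\mathbf c$. If $\pi$ is a representation of $\wt G^\sharp$, then $\pi\otimes D$ is a representation of $\G_r$, and
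$$\FF(\pi\otimes D)=\FF(\pi)\otimes D .$$
The \emph{local coefficient matrix} of $\pi$ is $L^{\pi\otimes D}(z)$, regarded as a matrix on $V\otimes D$ with entries in $\End(\FF(\pi))$. For type (C1) we have $D=\C$.

Fix a block $\fs$ of $\wt G_r$. Choose a finite union $\mathfrak u$ of blocks of $\G_r$ that contains $\pi\otimes D$ for all $\pi$ in $\fs$ and is stable under twisting by characters of $\mathsf B$. Let $\mathscr C$ contain the cuspidal supports of $\mathfrak u$.

\begin{thm}\label{T:gen2}
The algebra $E_\fs$ is generated by $\zeta^{\pm1}$ and the coefficients of the entries of the local coefficient matrix. It is a direct factor of a twist of $E_{\mathfrak u}=\Psi(\UU(R))$ by a $2$-cocycle of $\mathsf B$. Corollary \ref{C:conv} holds for $\wt G_r$, with $\mathscr C$ chosen as above for the blocks of $\pi$ and $\pi'$.
\end{thm}
\begin{proof}
The functor $\pi\mapsto\pi\otimes D$ gives a homomorphism $E_{\mathfrak u}\to E_\fs\otimes\End(D)$. We claim that the matrix entries of its image span $E_\fs$.

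Let $e\in E_\fs$, extended by zero to the other blocks of $\wt G^\sharp$. For $\Theta$ in $\mathfrak u$, it acts on $\FF(\Theta\otimes D^*)=\FF(\Theta)\otimes D^*$ naturally in $\Theta$. So it acts by a finite sum $\sum e_i\otimes b_i$ with $e_i\in E_{\mathfrak u}$ and $b_i\in\End(D^*)$. Take $\Theta=\pi\otimes D$. The identity of $D$ and the trace make $\pi$ a natural direct summand of $\pi\otimes D\otimes D^*$. Hence $e$ is a linear combination of matrix entries of the $e_i$, as claimed.

By Theorem \ref{T:gen}, for large $j$ the element $\zeta^{-j}e$ lies in the algebra generated by the coefficients of the local coefficient matrix. This proves the first assertion. The same argument applies to a union of two blocks, so the proof of Corollary \ref{C:conv} gives the last assertion.

For the second, identify the Gelfand--Graev representations of $\G_r$ and $\wt G^\sharp$ as vector spaces, graded by $\mathsf B$ through the supports of functions. The two right actions on a homogeneous $f$ differ by the factor $\mathbf c(\deg f,\deg g)^{\pm1}$. The central idempotent defining $\mathfrak u$ has degree zero, so it cuts out a subrepresentation for both groups. If $e$ is homogeneous and commutes with one action, then
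$$f\longmapsto\mathbf c(\deg e,\deg f)^{\pm1}e(f)$$
commutes with the other. This identifies the commuting algebra for $\wt G^\sharp$ with the twist of $E_{\mathfrak u}$ by $\mathbf c^{\pm1}$, and $E_\fs$ is a direct factor of it.
\end{proof}

By Schur's lemma, $\End(D)=\bigoplus_{\eta\in\Gamma}\C b_\eta$ for a group $\Gamma$ of characters of $\mathsf B$, where $b_\eta$ is an invertible eigenvector with character $\eta$. Choose a block $\ft$ of $\G_r$ that meets $\pi\otimes D$ for some $\pi$ in $\fs$. Let $\Gamma_\ft$ be its stabilizer in $\Gamma$. For $\pi$ in $\fs$, put $\FSW(\pi)=\FSW((\pi\otimes D)_\ft)$.

\begin{thm}\label{T:SW2}
The block $\fs$ is a direct factor of the category of modules over a crossed product $H_\ft*\Gamma_\ft$. Here $\Gamma_\ft$ acts by permuting the tensor factors of $H_\ft$ and rescaling the $X_j$, and the $H_\ft$-module underlying $\pi$ corresponds to $(\pi\otimes D)_\ft$. The algebra $\Sch_\fs$ of natural endomorphisms of $\FSW$ on $\fs$ is a direct factor of a crossed product $\Sch_\ft*\Gamma_\ft$. There is an equivalence $\Omega$ from $\Sch_\fs$-modules to $E_\fs$-modules with $\FGG\simeq\Omega\circ\FSW$.
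\end{thm}
\begin{proof}
The operator $1\otimes b_\eta$ identifies $\pi\otimes D$ with its twist by $\eta$. So the component of $\pi\otimes D$ in a $\Gamma$-orbit of blocks is stable under $\End(D)$, and has the form $\pi'\otimes D$. Hence the representations $\pi$ of $\wt G^\sharp$ for which $\pi\otimes D$ lies in the orbit of $\ft$ form a direct factor $\mathcal C$ of the category of all representations. It contains the indecomposable category $\fs$.

On $\mathcal C$ the functor $\Hom(\Pi\otimes D^*,\pi)=\Hom(\Pi,\pi\otimes D)$ is exact and faithful. So $\Pi\otimes D^*$ is a progenerator of $\mathcal C$, and
$$\End(\Pi\otimes D^*)=\bigoplus_{\eta\in\Gamma_\ft}\Hom(\Pi,\Pi\otimes\eta).$$

We claim that for $\eta\in\Gamma_\ft$ there is an isomorphism $\Pi\otimes\eta\simeq\Pi$ that permutes the tensor factors of $H_\ft$, respects the $T_i$ and rescales the $X_j$. Characters of $\mathsf C_r$ are inner by Lemma \ref{L:tower}(iii), so we may take $\eta$ to be a character of $A$. Twisting by $\eta$ carries the inducing representation of $\Pi$ to the outer tensor product of the $\Sigma_\rho\otimes\eta$, compatibly with the grading of each factor. Each $\Sigma_\rho\otimes\eta$ is a shift of some $\Sigma_{\rho'}$, and we use the same isomorphism for equal factors. Then $X$ goes to a multiple of $X$, and the integral \eqref{E:int} goes to a constant multiple of itself. By the uniqueness in Lemma \ref{L:rank1}, $q_{\rho'}=q_\rho$ and $\tau$ goes to $\tau$. Finally we reorder the inequivalent factors by Lemma \ref{L:rank1}. This proves the claim, and with it the first two assertions.

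On $\ft$ the functor $\FSW$ is represented by $\Pi'=\bigoplus_\lambda e_\lambda\Pi$, where $e_\lambda\in H_\ft$ is the idempotent of the character $\varepsilon$. By the claim, $\Pi'\otimes\eta\simeq\Pi'$ for $\eta\in\Gamma_\ft$. On $\mathcal C$ the functor $\FSW$ is represented by $\Pi'\otimes D^*$. So its endomorphism algebra is a crossed product $\Sch_\ft*\Gamma_\ft$.

Finally, the $b_\eta$ give a natural isomorphism
$$\FF(\pi)\otimes D\simeq\FF((\pi\otimes D)_\ft)^{\oplus[\Gamma:\Gamma_\ft]}$$
on $\mathcal C$. By Theorem \ref{T:SW}, each of the functors $\FGG$ and $\FSW$ is therefore a direct summand of a finite sum of copies of the other. We restrict to $\fs$ and apply Morita theory.
\end{proof}

\section{Some remarks}\label{S:rmk}

The functor used in \cite{GGK2} is $\Hom(\mathcal G,-)$. The block contragredient to $\ft$ is equivalent to the category of left $H_\ft$-modules by $\pi'\mapsto(\pi'\otimes\Pi)_{\G_r}$, and $\mathcal G$ corresponds to $\VV$. Thus $\Hom(\mathcal G,-)$ becomes $\VV^*\otimes_{H_\ft}-$. The first assertion of Theorem \ref{T:SW} passes to the duals $\VV^*$ and $\VSW^*$, so the theorem also holds in that form.

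Theorem \ref{T:gen} uses only the expansion of the local coefficient matrix at $z=0$. Accordingly, $\UU(R)$ is a bialgebra analogous to the Borel half of a quantum loop algebra, with a central element adjoined. We have not determined the kernel of $\Psi$.

Corollary \ref{C:conv} uses twists by cuspidal representations of rank up to $r$. For the linear group, twists of rank at most $r/2$ suffice \cite{JL}. We do not know whether the same bound holds for covers.

Our argument is special to $\GL_r$, since Lemma \ref{L:key} uses the fact that the group is open in the unipotent radical. For $\mathrm{Sp}_{2r}$, the results of \cite{Buc} suggest that a reflection equation algebra should replace $\UU(R)$. We leave this open.

\end{document}
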